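\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{A $p$-adic Rolle theorem and rational points on symmetric powers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

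\begin{document}

\begin{abstract}
Coleman used Chabauty's method to bound the number of rational points on a curve $X$ of genus $g$ whose Jacobian has rank less than $g$. In 2016 Park stated an analogue for the rational points of $\Sym^dX$ outside the special set, when the rank is at most $g-d$. Her argument goes through tropical intersection theory, and was later found to need a further hypothesis. We give a short proof of the theorem as she stated it, with an explicit constant. Using Newton polygons in one variable, we remove the $p$-adic integrals from the equations one at a time, until B\'ezout's theorem applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral curve of genus $g\geq 2$ over $\Q$, with Jacobian $J$ and a base point $O\in X(\Q)$, and let $d\geq 1$. Our subject is the extension to $\Sym^dX$ of Coleman's bound.

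\begin{theorem}[\cite{Col85}]
If $X$ has good reduction at $p$ and $\rank J(\Q)<g$, then $\#X(\Q)$ is bounded by an effectively computable function of $g$ and $p$.
\end{theorem}

For $d>1$ there may be infinitely many rational points, so part of $\Sym^dX$ must be set aside.

\begin{defn}
The \textbf{special set} of $\Sym^dX$ is the smallest Zariski closed subset that contains, geometrically, the image of every nonconstant rational map from a group variety.
\end{defn}

Suppose that $\rank J(\Q)\leq g-d$. Then we can fix independent forms $\omega_1,\dots,\omega_d\in H^0(X_{\Q_p},\Omega^1)$ whose $p$-adic integrals vanish on $J(\Q)$. The functions
\[
\eta_i(P_1+\dots+P_d)=\int_O^{P_1}\omega_i+\dots+\int_O^{P_d}\omega_i
\]
are analytic on each residue disk of $\Sym^dX$. Their common zero locus $(\Sym^dX)^{\eta=0}$ contains all the rational points. Park makes the following assumption \cite[Assumption 1.3]{Par16}.

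\begin{assumption}\label{A}
The special set contains each irreducible rigid analytic component of $(\Sym^dX)^{\eta=0}$ of positive dimension.
\end{assumption}

We prove her main theorem \cite[Theorem 1.4]{Par16} in an explicit form.

\begin{theorem}\label{T:main}
Let $p$ be any prime of good reduction for $X$. Suppose that $\rank J(\Q)\leq g-d$ and that Assumption~\ref{A} holds. Then the number of points of $(\Sym^dX)(\Q)$ outside the special set is at most
\[
N(p,d,g):=2\,(2gp)^d\,(105\,dg)^{d^26^d}.
\]
\end{theorem}

The proof counts isolated zeros, and Assumption~\ref{A} serves only to show that the points in question are isolated. In one case a theorem of Ax does this instead.

\begin{cor}\label{C:simple}
Suppose that $X$ has good reduction at $p$, that $\rank J(\Q)\leq g-d$, and that $J$ is geometrically simple. Then at most $N(p,d,g)$ points $Q\in(\Sym^dX)(\Q)$ satisfy $h^0(X,Q)=1$.
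\end{cor}

Chabauty's method was carried over to symmetric powers by Klassen \cite{Kla93} and Siksek \cite{Sik09}. Park \cite{Par16} estimates the number of zeros of the $\eta_i$ by mixed volumes of Newton polytopes, using Bernstein's theorem and Rabinoff's theorems on tropical intersections and continuity of roots \cite{Rab12}. Gunther and Morrow \cite{GM17} observed that this argument needs an additional genericity hypothesis; see also \cite[\S1.2]{CP23}. The difficulty is visible in the pair
\[
t_1-t_2,\qquad t_1-t_2+p\,t_1^2(t_1-p)(t_1-2p)\cdots(t_1-np).
\]
Its dominant terms on the unit polydisk do not depend on $n$, yet it has $n+1$ isolated zeros. Caro and Pasten \cite{CP23} obtain a bound of Coleman's shape for surfaces, in rank at most $1$ and under conditions on $p$. The existence of a bound in Theorem~\ref{T:main} also follows from the uniform Mordell--Lang theorem of Gao, Ge and K\"uhne \cite{GGK21}, reproved in \cite{HLY26}. Those proofs rest on Vojta's method, equidistribution and functional transcendence, and their constants are not made explicit.

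Our proof has two ingredients. The first is Khovanskii's induction for real Pfaffian systems \cite{Kho91}. Although the $\eta_i$ are transcendental, their derivatives are algebraic. Drop the equation $\eta_d=0$, so that the others define a curve. On this curve the derivative of $\eta_d$ is a quotient of two Jacobian determinants, hence algebraic. A Rolle theorem therefore trades $\eta_d=0$ for an algebraic equation, and after $d$ trades the whole system is algebraic. Gabrielov \cite{Gab95} found a local complex version of this induction. Binyamini, Cluckers and Novikov \cite{BCN22} applied his version over fields of complex Laurent series, and suggested studying the $p$-adic case.

The second ingredient is the Rolle theorem itself, Theorem~\ref{T:rolle}. The $p$-adic Rolle theorems of Robert \cite{Rob00} and Faber \cite{Fab13} concern the disk and the projective line, and \cite{Sto19, KRZB16} compare a function with its derivative on annuli. We need a statement for an arbitrary finite cover of a disk. We get one by assuming that the derivative takes a \emph{general} value a bounded number of times. Besides Riemann--Roch and B\'ezout, the whole count uses only Newton polygons in one variable and basic facts about Tate algebras \cite{BGR84}. The price is a large constant: we do not recover the numerical bound of \cite[Corollary 1.5]{Par16}.

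In \S\ref{S:chabauty} we choose coordinates and reduce to counting isolated zeros. The Rolle theorem is proved in \S\ref{S:rolle}, Theorem~\ref{T:main} in \S\ref{S:count}, and Corollary~\ref{C:simple} in \S\ref{S:app}.

\section{Chabauty on a residue polydisk}\label{S:chabauty}

We work over $K=\C_p$, with $v(p)=1$, so that $v(K^\times)=\Q$. Put
\[
U_\rho=\{t\in K^d: v(t_j)\geq\rho \text{ for all } j\}.
\]
A solution of an analytic system is \textbf{isolated} if it is isolated for the $p$-adic topology; equivalently, it lies on no component of positive dimension. A solution of $d$ equations in $d$ variables is \textbf{simple} if the Jacobian determinant is nonzero there. We recall that $P\mapsto\int_O^P\omega$ is an analytic primitive of $\omega$ on each residue disk of $X$ \cite{Col85}.

\subsection{Coordinates of bounded degree}
Write $L(D)$ for the Riemann--Roch space of a divisor $D$ on $X_K$.

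\begin{lemma}\label{L:coord}
Each residue disk of $X$ is mapped isomorphically onto the open unit disk by a rational function $t$, defined over an unramified extension of $\Q_p$, with the following property. There is an effective divisor $D$, disjoint from the residue disk and of degree between $2g+1$ and $7g$, such that
\[
t\in L(D),\qquad \omega/dt\in L(D),\qquad \tfrac{d}{dt}L(nD)\subseteq L(3nD)
\]
for all regular forms $\omega$ and all $n\geq1$.
\end{lemma}

\begin{proof}
Over a finite unramified extension, choose a point $P$ in the residue disk and a point $R$ outside it. The line bundle $\mathcal O((2g+1)R-P)$ on the smooth model has degree $2g$. On the special fibre it is therefore base point free and has no $H^1$, so some global section $t$ generates it at the reduction of $P$. Then $p$ and $t$ generate the maximal ideal at that point, so $t$ is a coordinate on the residue disk.

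The form $dt$ has at most $2g+2$ poles, so its divisor of zeros $Z$ has degree at most $4g$. Take $D=(2g+1)R+Z$. If $G\in L(nD)$, the poles of $dG$ are bounded by $(n+1)D$. Dividing a form by $dt$ adds at most $Z\leq D$ to its poles. The three assertions follow.
\end{proof}

Fix $\bar Q\in(\Sym^dX)(\F_p)$ and an ordering $\bar P_1,\dots,\bar P_d\in X(\overline{\F}_p)$ of its points. Lemma~\ref{L:coord} gives coordinates $t_j$ and divisors $D_j$, and identifies the product of the $d$ residue disks with the open unit polydisk. Regard
\[
V_n=L(nD_1)\otimes\dots\otimes L(nD_d)\qquad(n\geq 1)
\]
as a space of analytic functions on this polydisk. The $V_n$ increase with $n$, and
\begin{equation}\label{E:V}
1,\ t_j,\ \frac{\partial\eta_i}{\partial t_j}\in V_1,\qquad
V_mV_n\subseteq V_{m+n},\qquad
\frac{\partial}{\partial t_j}V_n\subseteq V_{3n}.
\end{equation}

\begin{lemma}\label{L:bezout}
Any $d$ elements of $V_n$ have at most $d!\,(7gn)^d$ isolated common zeros.
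\end{lemma}

\begin{proof}
The space $V_n$ embeds $X^d$ in projective space with degree $d!\prod_j(n\deg D_j)$. By B\'ezout's inequality \cite[Example 12.3.1]{Ful98}, the degree bounds the number of irreducible components of any linear section.
\end{proof}

\subsection{From rational points to isolated zeros}
The next reduction is the one made in \cite[\S\S2--3]{Par16}.

\begin{prop}\label{P:reduce}
Let $Q\in(\Sym^dX)(\Q_p)$ reduce to $\bar Q$ and be isolated in $(\Sym^dX)^{\eta=0}$. Then some ordering of $Q$ is an isolated solution of $\eta_1=\dots=\eta_d=0$ in $U_{1/d}$.
\end{prop}

\begin{proof}
Write $Q=P_1+\dots+P_d$ with $P_j$ reducing to $\bar P_j$. Each $P_j$ has degree at most $d$ over $\Q_p$. So $t_j(P_j)$ lies in a field of ramification index at most $d$, and its valuation, being positive, is at least $1/d$. The solution is isolated because $X^d\to\Sym^dX$ is continuous with finite fibres.
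\end{proof}

\section{$p$-adic geometry of curves}\label{S:rolle}

In this section we bound the zeros of a function on a finite cover of the disk in terms of its derivative. Let $T=K\langle x\rangle$, a principal ideal domain. For real $r\geq0$, let $E_r$ be the completion of $\Frac T$ for the valuation $v(\sum a_ix^i)=\min_i(v(a_i)+ir)$. A prime denotes $d/dx$. This derivation extends by continuity to $E_r$, and uniquely to algebraic extensions of $\Frac T$ or of $E_r$.

\subsection{Newton polygons}

\begin{defn}
Let $\Phi=\sum c_{ij}x^iY^j\in T[Y]$, with $\Phi(x,0)\neq0$. For $r\geq 0$ and $s\in\R$ put
\[
v_{r,s}(\Phi)=\min_{i,j}\,(v(c_{ij})+ir+js).
\]
The pairs $(i,j)$ attaining the minimum are \textbf{dominant} at $(r,s)$. Let $n_\Phi(r)$ be the largest $i$ in a pair that is dominant at $(r,s)$ for some $s$. The \textbf{root functions} $\phi_1(r)\leq\phi_2(r)\leq\cdots$ of $\Phi$ are the valuations of its roots in $\overline{E_r}$, with multiplicity.
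\end{defn}

\begin{lemma}\label{L:newton}
The function $n_\Phi$ is finite and nonincreasing. The root functions are Lipschitz with constant $n_\Phi(0)$, and are rational at rational $r$.
\end{lemma}

\begin{proof}
If $(i,j)$ is ever dominant, then $i$ is at most the Weierstrass degree of the coefficient of $Y^j$. So only finitely many pairs matter. For fixed $s$, the dominant $i$ are slopes of the concave function $r\mapsto v_{r,s}(\Phi)$, so $n_\Phi$ is nonincreasing.

The Newton polygon of $\Phi$ over $E_r$ varies continuously with $r$, hence so do the $\phi_l$. At $(r,\phi_l(r))$, two pairs $(i,j)$ and $(i',j')$ with $j\neq j'$ are dominant. Thus the graph of $\phi_l$ lies in finitely many lines defined over $\Q$, whose slopes $-(i-i')/(j-j')$ have absolute value at most $n_\Phi(0)$.
\end{proof}

The next lemma says that a root $y$ of irrational valuation has nearly the same size as $xy'$. It is an elementary form of the known bound for the different at a Berkovich point of type~3; compare \cite{CTT16}.

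\begin{lemma}\label{L:log}
Let $\deg_Y\Phi\leq B$, and let $y\in\overline{E_r}$ be a root of $\Phi$. If $r$ and $s=v(y)$ are both irrational, then
\[
|v(xy')-v(y)|\leq\log_p\bigl(B\,n_\Phi(r)\bigr).
\]
\end{lemma}

\begin{proof}
Put $n=n_\Phi(r)$. Since $\Phi(x,y)=0$, two pairs are dominant at $(r,s)$. Their difference gives integers $\alpha,\beta$ with
\[
\alpha r+\beta s\in\Q,\qquad 1\leq|\alpha|\leq n,\qquad 1\leq|\beta|\leq B;
\]
neither is zero because $r$ and $s$ are irrational.

Let $(u,z)$ be $(x,y)$ or $(y,x)$. The nonzero terms of a convergent Laurent series $\sum b_ku^k$ over $K$ have distinct valuations, so the valuation of the sum is the least of them. These series therefore form a complete subfield $K_u$ of $E_r(y)$, and $K_x=E_r$.

The element $z$ has finite degree $e$ over $K_u$. For $z=y$ we have $e\leq B$. For $z=x$ we have $e\leq n$. Indeed, the coefficient of $\xi^i$ in $\Phi(\xi,y)\in K_y\langle\xi\rangle$ has valuation $\min_j(v(c_{ij})+js)$. By Weierstrass preparation and the Newton polygon, this series is a unit times a polynomial with at most $n$ roots of valuation $r$. Among them are $x$ and its conjugates.

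Let $b\in K_u$ be the norm of $z$, and let $b_ku^k$ be its term of least valuation. Then $e\,v(z)-k\,v(u)\in\Q$. So $k=-e\alpha/\beta$ if $z=y$, and $k=-e\beta/\alpha$ if $z=x$. In both cases $1\leq|k|\leq Bn$. Extend the derivation $\theta=u\,d/du$ from $K_u$ to $K_u(z)$. As $\theta b$ contains the term $kb_ku^k$,
\[
v(\theta z/z)\leq v\bigl(\Tr(\theta z/z)\bigr)=v(\theta b/b)\leq v(k)\leq\log_p(Bn).
\]
Now $d/dx$ is continuous on the finite extension $E_r(y)$ of $E_r$. So it equals $(u'/u)\theta$ on $K_u$, hence also on $K_u(z)$. Thus $\theta z/z$ is $xy'/y$ in one case and $y/(xy')$ in the other.
\end{proof}

\subsection{A Rolle theorem}
Let $A\supseteq T$ be a domain that is finite of rank $m$ over $T$, and let $C=\Sp A$. The fibres of $x$ on $C$ have at most $m$ points, with equality over all but finitely many points of the disk.

\begin{defn}
An element $h\in\Frac A$ is \textbf{$B$-valent} if, for all but finitely many $c\in K$, there are at most $B$ points of $C$ at which $h$ is regular and equal to $c$.
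\end{defn}

\begin{lemma}\label{L:valent}
Let $h\neq0$ be $B$-valent. Then $h$ is a root of some $\Psi\in T[Y]$ with $\deg_Y\Psi\leq m$, $\Psi(x,0)\neq0$ and $n_\Psi(0)\leq B$.
\end{lemma}

\begin{proof}
If $h\in K$, take $\Psi=Y-h$. Otherwise $h'\neq0$, and we take the minimal polynomial of $h$, scaled to have coprime coefficients in $T$. Its partial derivatives satisfy $\Psi_x(x,h)=-h'\Psi_Y(x,h)\neq0$. So the ideal $(\Psi,\Psi_x)$ contains a nonzero $a\in T$, and we may assume that $ah\in A$.

Since the coefficients of $\Psi$ are coprime, $\Psi(x,c)$ shares a zero with $a$ for only finitely many $c$. For any other $c$, each zero $x_0$ of $\Psi(x,c)$ is simple. Moreover $(x,h)=(x_0,c)$ at some point of $C$, because $A[1/a]$ is finite over its subring $T[1/a][Y]/(\Psi)$. Hence, for all but finitely many $c$, the series $\Psi(x,c)$ has at most $B$ zeros in the closed unit disk, counted with multiplicity.

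Let $(i,j)$ be dominant at $(0,s)$. This condition on $s$ consists of finitely many linear inequalities over $\Q$, so we may take $s\in\Q$. As the residue field is infinite, there are infinitely many $c$ of valuation $s$ for which the coefficient of $x^i$ in $\Psi(x,c)$ has valuation $v_{0,s}(\Psi)$. No coefficient has smaller valuation, so $\Psi(x,c)$ has at least $i$ zeros. Thus $i\leq B$.
\end{proof}

\begin{theorem}\label{T:rolle}
Let $f\in A$, and suppose that $f'$ is nonzero and $B$-valent, where $B\geq m$. Then, for $0<\ve\leq1$, the function $f$ vanishes at no more than $289\,mB^5/\ve^2$ points of $C$ with $v(x)\geq\ve$.
\end{theorem}

The reason is that many zeros make $v(f)$ sweep out a long interval as the radius varies, whereas $v(xf')$ stays in a few short ones.

\begin{proof}
Let $\Phi\in T[Y]$ be the monic minimal polynomial of $f$, with root functions $\phi_l$, and put $n=n_\Phi$. The zeros of $f$ lie over zeros of $\Phi(x,0)$. At most $n(\ve)$ of the latter have $v(x)\geq\ve$, as one sees by taking $s$ large in the definition of $n(\ve)$. So it suffices to show that
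\[
M:=\sup_{0<r\leq1}r^2n(r)\leq289B^5.
\]
Note that $M\leq n(0)<\infty$. Fix $0<r\leq1$ with $n(r)\geq1$, and put $I=[r/2,r]$.

Choose $s$ such that a pair $(n(r),j)$ is dominant at $(r,s)$. Then $v_{r,s}(\Phi)-v_{r/2,s}(\Phi)\geq rn(r)/2$. By Gauss's lemma, $v_{\rho,s}(\Phi)=\sum_l\min(s,\phi_l(\rho))$ for all $\rho$, and the sum has at most $B$ terms. So for some $l$ the interval $\phi_l(I)$ has length at least $rn(r)/(2B)$.

Apply Lemma~\ref{L:valent} to $f'$, and let $\psi_k$ be the root functions of the resulting $\Psi$. By Lemma~\ref{L:newton}, each of the intervals
\[
I_k=\{\rho+\psi_k(\rho):\rho\in I\}
\]
has length at most $(B+1)r/2\leq Br$. There are at most $B$ of them.

Consider an irrational number $\phi_l(\rho)$ with $\rho\in I$. Then $\rho$ is irrational too, and $\phi_l(\rho)=v(y)$, where $y$ is the image of $f$ under a $T$-embedding $\Frac A\to\overline{E_\rho}$. This embedding commutes with $d/dx$. So $y'$ is a root of $\Psi$, and $v(xy')$ lies in some $I_k$. By Lemma~\ref{L:log}, every irrational point of $\phi_l(I)$ is therefore within
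\[
\lambda=\log_p\bigl(Bn(r/2)\bigr)\leq2\sqrt{Bn(r/2)}\leq4\sqrt{BM}/r
\]
of some $I_k$. Comparing lengths gives $rn(r)/(2B)\leq B(Br+2\lambda)$, and so
\[
r^2n(r)\leq2B^3+16B^{5/2}\sqrt M.
\]
As in the growth lemmas of Nevanlinna theory, we absorb the last term by taking the supremum over $r$. This gives $M\leq2B^3+16B^{5/2}\sqrt M$, whence $\sqrt M\leq17B^{5/2}$.
\end{proof}

\section{Counting roots}\label{S:count}

\subsection{Replacing one equation}
We begin with the standard fact that it is enough to count simple solutions.

\begin{lemma}\label{L:simple}
Let $\rho\in\Q$, and let $u\colon U_\rho\to K^d$ be analytic. If $u=c$ has at least $N$ isolated solutions, then $u=c'$ has at least $N$ simple solutions for some $c'\in K^d$.
\end{lemma}

\begin{proof}
Assume that $c=0$. Surround $N$ isolated solutions by disjoint closed polydisks containing no other solution. Rescale one of these to be the unit polydisk, with its solution at the origin. By the Nullstellensatz, $t_j^e=\sum_ia_{ij}u_i$ for some $e\geq 1$ and $a_{ij}\in K\langle t\rangle$. Take $\pi\in K^\times$ so small that every $\pi a_{ij}$ has Gauss norm less than $1$.

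The subdomain on which all $v(u_i)\geq v(\pi)$ has the algebra $K\langle t,w\rangle/(u-\pi w)$, which is reduced and of dimension $d$. In it $t_j^e=\sum_i\pi a_{ij}w_i$. By successive approximation, the monomials in $t$ with exponents less than $e$ generate it as a $K\langle w\rangle$-module. So $w=u/\pi$ is a finite map onto the unit polydisk, and, the characteristic being $0$, it is unramified over the complement of a proper analytic subset. Use the same $\pi$ for all $N$ solutions, and take $c'=\pi w$ with $w$ outside the $N$ subsets.
\end{proof}

\begin{prop}\label{P:step}
Let $u_1,\dots,u_{d-1},f\in K\langle t_1,\dots,t_d\rangle$, and write $\Delta h$ for the Jacobian determinant of $(u_1,\dots,u_{d-1},h)$. Let $B\geq1$. Suppose that $u=h=0$ has at most $B$ isolated solutions in $U_0$ for every $K$-linear combination $h$ of
\[
1,\quad t_1,\dots,t_d,\quad\Delta t_1,\dots,\Delta t_d,\quad\Delta f.
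\]
Then, for $0<\ve\leq1$, the system $u=f=0$ has at most $289B^6/\ve^2$ simple solutions in $U_\ve$.
\end{prop}

\begin{proof}
Let $C_a=\Sp A_a$ be the reduced irreducible components of $\{u=0\}$ on which $\Delta f$ is not identically zero. They contain all the simple solutions. Wherever $\Delta f\neq0$, the locus $\{u=0\}$ is a smooth curve. So the $C_a$ are curves, the zeros of $\Delta f$ on them form a finite set $\Sigma$, and no $C_a$ meets another component outside $\Sigma$. Consequently:
\begin{itemize}
\item[$(*)$] if $h$ is not identically zero on $C_a$, its zeros on $C_a\setminus\Sigma$ are isolated solutions of $u=h=0$.
\end{itemize}

By Noether normalization, there is a linear form $x$ in the $t_j$, with coefficients of valuation $\geq0$, such that every $A_a$ is a finite extension of $T=K\langle x\rangle$. (In the usual proof \cite[\S6.1.2]{BGR84}, linear substitutions suffice to make a series distinguished, because the residue field is infinite.) Let $m_a$ be the rank of $A_a$. Applying $(*)$ to $h=x-c$, for a general $c$ in the unit disk, gives $\sum_am_a\leq B$.

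The derivation $\Delta$ kills the $u_i$. So it preserves the ideal they generate and, in characteristic $0$, the minimal primes of that ideal. It thus acts on $\Frac A_a$. There it equals $(\Delta x)\,d/dx$, since the two agree on $T$. In particular $\Delta f=f'\Delta x$, so $f'\neq0$. Applying $(*)$ to $h=\Delta f-c\,\Delta x$ shows that $f'$ is $B$-valent on $C_a$.

Since $v(x)\geq\ve$ on $U_\ve$, Theorem~\ref{T:rolle} bounds the number of simple solutions in $U_\ve$ by $\sum_a289\,m_aB^5/\ve^2\leq 289B^6/\ve^2$.
\end{proof}

\subsection{The explicit upper bound}
We return to the residue polydisk of \S\ref{S:chabauty}.

\begin{theorem}\label{T:local}
For any regular forms $\omega_1,\dots,\omega_d$ on $X_K$, the system $\eta_1=\dots=\eta_d=0$ has at most $(105\,dg)^{d^26^d}$ isolated solutions in $U_{1/d}$.
\end{theorem}

\begin{proof}
Put
\[
\ve=\frac1{d(d+1)},\qquad\nu_k=(3d)^{d-k},\qquad B_0=d!\,(7g\nu_0)^d,\qquad B_k=289B_{k-1}^6/\ve^2.
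\]
We show by induction on $k=0,\dots,d$ that, for all $G_{k+1},\dots,G_d\in V_{\nu_k}$ and all $c\in K^d$, the system
\begin{equation}\label{E:system}
(\eta_1,\dots,\eta_k,G_{k+1},\dots,G_d)=c
\end{equation}
has at most $B_k$ isolated solutions in $U_{(k+1)\ve}$. The case $k=0$ is Lemma~\ref{L:bezout}.

Let $k\geq1$. Since $c$ is arbitrary, Lemma~\ref{L:simple} allows us to count only simple solutions. Put $f=\eta_k-c_k$, and write the other equations of \eqref{E:system} as $u=0$. By \eqref{E:V}, the partial derivatives of $f$, the $u_i$ and the $t_j$ lie in $V_{3\nu_k}$. So every $h$ occurring in Proposition~\ref{P:step} lies in $V_{3d\nu_k}=V_{\nu_{k-1}}$. By the induction hypothesis, $u=h=0$ has at most $B_{k-1}$ isolated solutions in $U_{k\ve}$. Divide the coordinates by a constant of valuation $k\ve$, which turns $U_{k\ve}$ into $U_0$ and $U_{(k+1)\ve}$ into $U_\ve$. Proposition~\ref{P:step} now gives the bound $B_k$.

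Finally $(d+1)\ve=1/d$, so it remains to estimate $B_d$. From $289/\ve^2\leq(5d)^5$ we get $5dB_k\leq(5dB_{k-1})^6$. Also $5dB_0\leq(35dg)^d(3d)^{d^2}\leq(105\,dg)^{d^2}$. Hence $B_d\leq(105\,dg)^{d^26^d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Assumption~\ref{A}, a rational point outside the special set is isolated in $(\Sym^dX)^{\eta=0}$. By Proposition~\ref{P:reduce} and Theorem~\ref{T:local}, at most $(105\,dg)^{d^26^d}$ isolated rational points reduce to any given point of $(\Sym^dX)(\F_p)$. The quotient of two independent regular forms on $X_{\F_p}$ is a map to $\PP^1$ of degree at most $2g-2$. It induces a map $\Sym^dX_{\F_p}\to\Sym^d\PP^1=\PP^d$ whose fibres have at most $(2g-2)^d$ points. So $\#(\Sym^dX)(\F_p)\leq2(2gp)^d$.
\end{proof}

\begin{remark}
The same bound holds if $(\Sym^dX)^{\eta=0}$ is defined by a space of more than $d$ forms. Given finitely many isolated zeros in $U_{1/d}$, choose $\omega_1,\dots,\omega_d$ from that space in turn, so that $\eta_k$ is not identically zero on any component of $\{\eta_1=\dots=\eta_{k-1}=0\}$ through one of the given points. These components have positive dimension, so each excludes only a proper subspace of forms. The given points are then isolated zeros of $\eta_1,\dots,\eta_d$, and Theorem~\ref{T:local} applies.
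\end{remark}

\section{An application}\label{S:app}

We use Ax's theorem \cite{Ax72} in the following form, a special case of the Schanuel property in \cite[\S3]{Kir09}. Let $y\in J(K[[z]])$, and let $w=\log(y-y(0))$ be its formal logarithm. If $K(y,w)$ has transcendence degree at most $g$ over $K$, then $y$ lies in a translate, by a point of $J(K)$, of a proper algebraic subgroup of $J_K$. This way of applying it to Chabauty's method is taken from Dogra \cite{Dog24} and Hast \cite{Has21}.

\begin{proof}[Proof of Corollary~\ref{C:simple}]
By the proof of Theorem~\ref{T:main}, it is enough to show that a rational point $Q$ with $h^0(X,Q)=1$ is isolated in $(\Sym^dX)^{\eta=0}$. If it is not, this locus contains a nonconstant formal arc through $Q$. The image $y$ of the arc in $J$ is nonconstant, because $Q$ is alone in its linear system. Now $y$ lies in the image of $\Sym^dX$, of dimension at most $d$, and $w$ lies in the common kernel of $\omega_1,\dots,\omega_d$, of dimension $g-d$. So Ax's theorem applies. As the proper algebraic subgroups of $J_K$ are finite, $y$ is constant, a contradiction.
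\end{proof}

\end{document}
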